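\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\nnu}{\boldsymbol{\nu}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
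\newcommand{\Z}{\mathcal{Z}}
\newcommand{\into}{\int_\Omega}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\hb}{\widehat\beta}

\title{Global regularity, uniqueness and non-uniqueness for a Cahn--Hilliard tumour growth model with viscoelasticity and damage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study Cavalleri's model for tumour growth in dimension $d=2,3$, which couples a Cahn--Hilliard equation with a nutrient, Kelvin--Voigt viscoelasticity, and a $p$-Laplacian inclusion for the tissue damage. Global solutions with $H^2$ displacement were known for $p>d$, with an elasticity tensor independent of the phase and a viscosity tensor proportional to it. We obtain such solutions for every $p\ge2$ and remove both restrictions on the tensors. For $p<d$ we need a sign condition, which holds when damage does not stiffen the tissue; without it we obtain solutions of finite energy. The standard Laplacian in three dimensions is therefore included. We also answer the uniqueness question. For Lipschitz nonlinearities, uniqueness holds if $d=2$, if $p=2$, or if the initial displacement and velocity lie in $W^{2,r}$ with $r>3$. It fails for $d=3$, every $p>2$ and $r=3$.
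\end{abstract}

\section{Introduction}

Phase field models represent a tumour by an order parameter that varies continuously across a thin layer, so that the tumour can split or merge without any change in its mathematical description. To account for mechanical stress, the Cahn--Hilliard equation for this parameter is coupled with a balance of forces (see \cite{GLS21} and its references). Cavalleri \cite{Cav25} proposed a model of this kind that combines three effects.
\begin{enumerate}[(i)]
\item A \textit{nutrient} diffuses through the tissue and sustains proliferation.
\item The tissue is \textit{viscoelastic}. Growth generates stress, and stress slows growth.
\item Surgery causes reversible \textit{damage}, which changes the mechanical response and the supply of nutrient.
\end{enumerate}
This paper concerns the global regularity and the uniqueness of solutions to that model.

\medskip\noindent\textbf{The PDEs system.} Let $\Omega\subset\RR^d$, $d=2,3$, be a bounded domain with $C^2$ boundary $\Gamma$, and let $T>0$. In $Q\coloneqq\Omega\times(0,T)$ we consider
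\begin{subequations}\label{eq:problem}
\begin{align}
&\partial_t\varphi-\Delta\mu=U(\varphi,\sigma,\varepsilon(\uu),z),\label{eq:ch1}\\
&\mu=-\Delta\varphi+\Psi'(\varphi)+W_{,\varphi}(\varphi,\varepsilon(\uu),z),\label{eq:ch2}\\
&\partial_t\sigma-\Delta\sigma=S(\varphi,\sigma,z),\label{eq:nutrient}\\
&\partial_{tt}\uu-\diver\big[\V(x,z)\varepsilon(\partial_t\uu)+W_{,\varepsilon}(\varphi,\varepsilon(\uu),z)\big]=\mathbf0,\label{eq:disp}\\
&\partial_tz-\Delta_pz+\beta(z)+\pi(z)+W_{,z}(\varphi,\varepsilon(\uu),z)\ni0.\label{eq:damage}
\end{align}
\end{subequations}
The unknowns are the phase $\varphi$, the chemical potential $\mu$, the nutrient concentration $\sigma$, the displacement $\uu$, whose symmetric gradient is $\varepsilon(\uu)$, and the damage variable $z$. Intact tissue corresponds to $z=1$ and fully damaged tissue to $z=0$.

\subsection{Derivation of the model}
We recall only the constitutive choices and refer to \cite{Cav25} for the balance laws. The system is associated with the energy
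\[
\into\Big(\frac12|\nabla\varphi|^2+\Psi(\varphi)+\frac12\sigma^2+\frac12|\partial_t\uu|^2+\frac1p|\nabla z|^p+\hb(z)+\widehat\pi(z)+W\Big)
\]
and the dissipation density $\frac12\V\varepsilon(\partial_t\uu):\varepsilon(\partial_t\uu)+\frac12|\partial_tz|^2$. Here $\pi=\widehat\pi'$, and $\beta$ is the subdifferential of a convex function $\hb$, typically the indicator function $I_{[0,1]}$.

\medskip\noindent\textbf{Boundary and initial conditions.} With $\nnu$ the outer normal, we impose on $\Gamma\times(0,T)$
\begin{equation}\label{eq:bc}
\nabla\varphi\cdot\nnu=\nabla\mu\cdot\nnu=|\nabla z|^{p-2}\nabla z\cdot\nnu=0,\qquad\nabla\sigma\cdot\nnu+\alpha(\sigma-\sigma_\Gamma)=0,\qquad\uu=\mathbf0,
\end{equation}
and at the initial time
\begin{equation}\label{eq:ic}
(\varphi,\sigma,\uu,\partial_t\uu,z)(0)=(\varphi_0,\sigma_0,\uu_0,\vv_0,z_0).
\end{equation}

\noindent\textbf{Choice of the sources.} We keep those of \cite{Cav25}:
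\[
U=\Big(\frac{\lambda_p\sigma}{1+|W_{,\varepsilon}|}-\lambda_a+f\Big)g(\varphi,z),\qquad S=-\lambda_c\sigma g(\varphi,z)+\Lambda_c(z)(\sigma_c-\sigma).
\]

\noindent\textbf{Choice of the elastic energy density.} For a fixed matrix $\R$, we take
\[
W=\frac12\CC(x,\varphi,z)(\varepsilon(\uu)-\R\varphi):(\varepsilon(\uu)-\R\varphi).
\]
Tumour and healthy tissue may thus have different elastic moduli. The setting of \cite{Cav25} is the special case
\begin{equation}\label{eq:special}
\CC(x,\varphi,z)=h(z)\CC_0(x),\qquad\V(x,z)=a(z)\CC_0(x),
\end{equation}
with scalar functions $h$ and $a$.

\subsection{Aim of the paper}
Theorem 2.13 of \cite{Cav25} gives a global weak solution when \eqref{eq:special} holds and $p>d$. These solutions are rather regular: $\uu\in H^1(0,T;H^2)$, and \eqref{eq:disp}--\eqref{eq:damage} hold almost everywhere. Uniqueness and the dependence of $\CC$ on $\varphi$ are left open there. The later work \cite{CCMR25} treats a different tumour model, in which the damage source is not quadratic in the strain.

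For related systems in materials science, global $H^2$ estimates for the displacement rely on $p>d$ \cite{RR14,HKRR17} or are confined to two dimensions \cite{FH15}. Uniqueness is obtained in \cite{RR14} for a non-degenerate variant of $\Delta_p$. For irreversible damage with $p=2$, global solutions are available in a generalised sense \cite{HK13,LRR24}, while the strong solutions of \cite{LRR24} are local in time. We know of no global regularity result for $d=3$, $p=2$ with the quadratic source and a general damage-dependent viscosity.

We construct global solutions in the class of \cite{Cav25} for all $p\ge2$ and general tensors $\CC(x,\varphi,z)$ and $\V(x,z)$, with the same assumptions on the data (Theorem~\ref{thm:existence}). When $2\le p<d=3$ we use a sign condition on $\CC_{,z}$. If it is dropped, we prove only the existence of solutions of finite energy. We then show that uniqueness holds for all admissible initial data precisely when $d=2$ or $p=2$. In the remaining case it holds for $\uu_0,\vv_0\in W^{2,r}$ if $r>3$, and not if $r=3$ (Theorems~\ref{thm:unique} and~\ref{thm:nonunique}).

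\medskip\noindent\textbf{Mathematical difficulties.}
\begin{itemize}
\item For $p<d$ the energy gives no continuity of the coefficient $\V(x,z)$, and the De Giorgi--Nash theorem does not apply to the system \eqref{eq:disp}. Our main observation is that truncations of $z$ are bounded subsolutions. Hence, around any point, $z$ is far from a constant only at a bounded number of small scales, and this suffices for a Morrey estimate of the strain. The use of the weak Harnack inequality to find good scales goes back to Caffarelli \cite{Caf82}.
\item The subsolution property involves $\partial_tz$, which is controlled only in $L^2(Q)$. We therefore start the iteration at a scale given by a maximal function in time. The resulting loss is exactly critical for $p=2$, and it is compensated by higher integrability in the sense of Meyers \cite{Mey63}.
\item For $p>2$, degenerate diffusion does not control small perturbations of $z$ where the strain is unbounded. This causes non-uniqueness. A similar effect is known for the porous medium equation with a singular potential \cite{IMS21}.
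\end{itemize}

\noindent\textbf{Plan of the paper.} Section~\ref{sec:main} contains the tools we quote, the hypotheses and the statements. Existence is proved in Section~\ref{sec:existence}, uniqueness in Section~\ref{sec:unique} and non-uniqueness in Section~\ref{sec:nonunique}.

\section{Main results}\label{sec:main}
\subsection{Notation and preliminaries}
\textbf{Notation.} The spaces $L^r$, $W^{k,r}$, $H^k$ are taken over $\Omega$. We write $\norm\cdot$ for the $L^2$ norm, $\norm\cdot_{L^s(X)}$ for the norm of $L^s(0,T;X)$, and $\langle w\rangle$ for the mean of $w$ over $\Omega$. We set $\vv\coloneqq\partial_t\uu$. Given $x_0\in\overline\Omega$ and a time $t$, let
\[
\Omega_r\coloneqq\Omega\cap B_r(x_0),\qquad Q_r\coloneqq\Omega_r\times(t-r^2,t).
\]
The radius $r_\Omega\in(0,1]$ is small and depends only on $\Omega$. The positive constants $c,C$ may change from line to line. Finally,
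\[
\Z\coloneqq L^\infty(0,T;W^{1,4})\cap H^1(0,T;L^2).
\]
Since $4>d$, interpolation gives an exponent $\gamma_0>0$ such that $\Z$ embeds compactly in $C^{0,\gamma_0}(\overline Q)$.

\medskip\noindent\textbf{The $p$-Laplace operator with Neumann conditions.} For $p\ge2$, $-\Delta_p$ denotes the subdifferential in $L^2$ of $\frac1p\into|\nabla w|^p$. By \cite[Theorem 2.4]{CM18}, every $w\in\D(-\Delta_p)$ satisfies
\begin{equation}\label{eq:CM}
\norm{|\nabla w|^{p-2}\nabla w}_{H^1}\le C\norm{\Delta_pw}.
\end{equation}
In particular, the sets $\{\norm w+\norm{\Delta_pw}\le K\}$ are bounded in $W^{1,6}$ and relatively compact in $C^0(\overline\Omega)$.

Let $\hb:\RR\to[0,+\infty]$ be proper, convex and lower semicontinuous, and put $\Phi(w)\coloneqq\into\big(\frac1p|\nabla w|^p+\hb(w)\big)$. We use the following standard facts \cite[Chapters II--IV]{Bre73}. We have $\partial\Phi=-\Delta_p+\beta$, and if $G=-\Delta_pw+\xi\in\partial\Phi(w)$, then
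\begin{equation}\label{eq:split}
\norm\xi_{L^r}\le\norm G_{L^r},\qquad\norm{\Delta_pw}_{L^r}\le2\norm G_{L^r}\qquad(1<r\le2).
\end{equation}
This follows by replacing $\beta$ with its Yosida approximation $\beta_\delta$ in the resolvent equation and testing with Lipschitz approximations of $|\beta_\delta|^{r-2}\beta_\delta$. For $w(0)\in\D(\Phi)$ and $F\in L^2(Q)$, the inclusion $\partial_tw+\partial\Phi(w)\ni F$ has a unique solution, which is bounded in $H^1(0,T;L^2)\cap L^\infty(0,T;W^{1,p})$ in terms of the data. The same is true after a Lipschitz perturbation. The semigroup $\mathscr S$ generated by $-\partial\Phi$ is contractive in $L^\infty$, and
\begin{equation}\label{eq:smoothing}
\norm{\Delta_p\mathscr S(t)w}\le2\min\big\{(\Phi(w)/t)^{1/2},\,\norm{\partial^0\Phi(w)}\big\},
\end{equation}
where $\partial^0\Phi$ is the minimal section.

\medskip\noindent\textbf{Useful inequalities.} Let $1<\ell<d$ and $\lambda>d-\ell$. If $\int_{\Omega_r}|F|\le Kr^\lambda$ for all $x_0\in\overline\Omega$ and $r\le1$, then Adams' trace theorem \cite[Section 1.4]{Maz11} gives
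\begin{equation}\label{eq:adams}
\into|F||w|^\ell\le CK\norm w_{W^{1,\ell}}^\ell.
\end{equation}
For vector fields $X,Y\in H^1$ with zero normal trace, polarisation of \cite[Theorem 3.1.1.1]{Gri85} gives
\begin{equation}\label{eq:grisvard}
\into\diver X\diver Y\ge\into\tr(\nabla X\,\nabla Y)-C\int_\Gamma|X||Y|.
\end{equation}

\begin{lemma}[Weak Harnack inequality]\label{lem:harnack}
Let $2\le p<d=3$ and $G\in L^2$. Suppose that $\zeta\in W^{1,p}\cap L^\infty$ satisfies $\into|\nabla\zeta|^{p-2}\nabla\zeta\cdot\nabla\rho\le\into G\rho$ for all $0\le\rho\in W^{1,p}$. Extend $\zeta$ across $\Gamma$ by even reflection, and let $\mathsf M(r)$ be its essential supremum on $B_r(x_0)$, where $x_0\in\overline\Omega$. Then, for $r\le r_\Omega$,
\[
\fint_{\Omega_r}|\mathsf M(4r)-\zeta|\le C\Big(\mathsf M(4r)-\mathsf M(r)+\big(r^{p-3/2}\norm G\big)^{\frac1{p-1}}\Big).
\]
\end{lemma}
\noindent The reflection is bi-Lipschitz, so $\mathsf M(4r)-\zeta$ is a non-negative supersolution in $B_{4r}(x_0)$ of an equation with $p$-growth. As $2>d/p$, the lemma is the interior inequality of \cite{Tru67}; see also \cite[Chapter 3]{MZ97}.

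\medskip\noindent\textbf{Linear parabolic systems.} Let $\A(x,t)$ be a measurable field of symmetric operators on $\RR^{d\times d}$ with
\begin{equation}\label{eq:legendre}
a_0|G|^2\le\A G:G\le a_1|G|^2\qquad\text{for all }G\in\RR^{d\times d},
\end{equation}
where $a_0>0$. We denote by $\A:D^2\ww$ the second-order part of $\diver(\A\nabla\ww)$.

\begin{thm}[Maximal regularity]\label{thm:maxreg}
Let $2\le r,s<\infty$, and let $\A$ range over a compact subset of $C^0(\overline Q)$. With zero initial and Dirichlet data, each of the following problems has a unique solution, and the constants are uniform in $\A$:
\begin{enumerate}[\rm(i)]
\item $\partial_t\ww-\diver(\A\nabla\ww)=\diver G$, with $\norm{\nabla\ww}_{L^s(L^r)}\le C\norm G_{L^s(L^r)}$;
\item $\partial_t\ww-\A:D^2\ww=\bb$, with $\norm{\partial_t\ww}_{L^s(L^r)}+\norm\ww_{L^s(W^{2,r})}\le C\norm\bb_{L^s(L^r)}$.
\end{enumerate}
\end{thm}
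\noindent See \cite[Sections 7--8]{DK18} and \cite{CK17} for (i), and \cite{DHP07} for (ii). By causality, the same constants serve on every interval $(0,t)$ with $t\le T$.

\begin{lemma}[Local estimates]\label{lem:local}
Let $r\le r_\Omega$, and let $\ww$ be a solution of finite energy of $\partial_t\ww=\diver(\A\nabla\ww)$ in $Q_r$ that vanishes on $\Gamma\cap B_r(x_0)$. There is $q_1>2$, depending only on $a_0,a_1,\Omega$, such that
\[
\Big(\fint_{Q_{r/2}}|\nabla\ww|^{q_1}\Big)^{2/q_1}\le C\fint_{Q_r}|\nabla\ww|^2.
\]
If $\A=\A(x)$ is Lipschitz, the left-hand side can be replaced by $\sup_{Q_{r/2}}|\nabla\ww|^2$, with $C$ depending also on the Lipschitz constant.
\end{lemma}
\noindent The first assertion is proved in \cite{GS82}; at the boundary one flattens $\Gamma$ and reflects oddly. The second is part of Schauder theory \cite{Sch96}.

\subsection{Hypotheses}
\begin{enumerate}[label=(H\arabic*)]
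\item\label{H1} The constants $\lambda_p,\lambda_a,\lambda_c,\alpha$ are non-negative. The functions $g,\Lambda_c$ are continuous, bounded and non-negative, $\sigma_c\in L^\infty(Q)$ and $\sigma_\Gamma\in L^\infty(\Gamma\times(0,T))$ are non-negative, and $f\in L^\infty(0,T;L^2)$.
\item\label{H2} $\Psi=\Psi_1+\Psi_2$ with $\Psi_1,\Psi_2\in C^1(\RR)$, where $\Psi_1$ is convex, $\Psi_1'(0)=0$ and $\Psi_2'$ is Lipschitz. Moreover, $\Psi(s)\ge C_1s^2-C_2$ and $|\Psi'|\le C_3\Psi+C_4$ with $C_i>0$.
\item\label{H3} The tensors $\CC(x,\varphi,z)$ and $\V(x,z)$ have the minor and major symmetries, and they are bounded and Lipschitz. The tensor $\CC$ is $C^1$ in $(\varphi,z)$. For some $a_0>0$ and all symmetric matrices $D$, we have $\CC D:D\ge0$ and $\V D:D\ge2a_0|D|^2$.
\item $p\ge2$.
\item $\pi$ is Lipschitz. The function $\hb:\RR\to[0,+\infty]$ is convex and lower semicontinuous, and its domain $\D(\hb)$ has non-empty interior.
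\item\label{H6} With $M\coloneqq\max\{\norm{\sigma_c}_{L^\infty},\norm{\sigma_\Gamma}_{L^\infty}\}$, the initial data satisfy
\begin{gather*}
\varphi_0\in H^1,\quad\Psi(\varphi_0)\in L^1,\quad0\le\sigma_0\le M,\\
\uu_0\in H^2\cap H^1_0,\quad\vv_0\in H^1_0,\quad z_0\in\D(-\Delta_p),\quad\hb(z_0)\in L^1.
\end{gather*}
\end{enumerate}
These conditions follow from the hypotheses of \cite{Cav25}. They imply
\begin{equation}\label{eq:growth}
|W_{,\varepsilon}|\le C(|\nabla\uu|+|\varphi|),\qquad|W_{,\varphi}|+|W_{,z}|\le C(1+|\nabla\uu|^2+\varphi^2).
\end{equation}
The next two conditions are assumed only where stated.
\begin{itemize}
\item[(M)] There is $z_*\in\overline{\D(\hb)}$ such that $(z-z_*)\,\CC_{,z}(x,\varphi,z)$ is positive semidefinite for all $x$, $\varphi$ and all $z\in\D(\hb)$.
\item[(L)] The functions $g$ and $\Lambda_c$ are Lipschitz, $\CC_{,\varphi}$ and $\CC_{,z}$ are Lipschitz in $(\varphi,z)$ uniformly in $x$, and $|\Psi'(s_1)-\Psi'(s_2)|\le C(1+|\Psi(s_1)|+|\Psi(s_2)|)|s_1-s_2|$.
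\end{itemize}

\begin{remark}
Let $\D(\hb)=[0,1]$. Condition (M) with $z_*=0$ says that damage does not stiffen the tissue. In the case \eqref{eq:special}, (M) holds whenever $h$ is monotone or convex on $[0,1]$. Some Lipschitz condition is needed for uniqueness, because the system contains the ordinary differential equation $\varphi'=g(\varphi)$ as a special case.
\end{remark}

\subsection{Weak formulation, existence and uniqueness results}
\begin{defn}\label{def:sol}
An \emph{energy solution} of \eqref{eq:problem}--\eqref{eq:ic} is a quintuplet with
\begin{gather*}
\varphi\in L^\infty(0,T;H^1)\cap H^1(0,T;(H^1)'),\qquad\mu\in L^2(0,T;H^1),\qquad\Psi'(\varphi)\in L^1(Q),\\
\sigma\in L^2(0,T;H^1)\cap H^1(0,T;(H^1)'),\\
\uu\in H^1(0,T;H^1_0)\cap H^2(0,T;H^{-1}),\qquad z\in L^\infty(0,T;W^{1,p})\cap H^1(0,T;L^2),
\end{gather*}
that attains the initial data and, for some $\xi\in L^1(Q)$ with $\xi\in\beta(z)$ a.e., satisfies
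\begin{align*}
&\langle\partial_t\varphi,\rho\rangle+\into\nabla\mu\cdot\nabla\rho=\into U\rho,\qquad\into\mu\rho=\into\nabla\varphi\cdot\nabla\rho+\into(\Psi'(\varphi)+W_{,\varphi})\rho,\\
&\langle\partial_t\sigma,\rho\rangle+\into\nabla\sigma\cdot\nabla\rho+\alpha\int_\Gamma(\sigma-\sigma_\Gamma)\rho=\into S\rho,\\
&\langle\partial_{tt}\uu,\ww\rangle+\into\big[\V(x,z)\varepsilon(\partial_t\uu)+W_{,\varepsilon}\big]:\varepsilon(\ww)=0,\\
&\into|\nabla z|^{p-2}\nabla z\cdot\nabla\rho+\into(\partial_tz+\xi+\pi(z)+W_{,z})\rho=0
\end{align*}
a.e.\ in $(0,T)$, for all $\rho\in C^1(\overline\Omega)$ and $\ww\in H^1_0$. It is a \emph{weak solution} if in addition
\begin{gather*}
\varphi\in L^2(0,T;H^2),\qquad\Delta_pz,\ \xi\in L^2(Q),\\
\uu\in H^1(0,T;H^2)\cap W^{1,\infty}(0,T;H^1_0)\cap H^2(0,T;L^2).
\end{gather*}
\end{defn}
\noindent For a weak solution, $\Psi'(\varphi)\in L^2(Q)$ by comparison. By density of the test functions, weak solutions are exactly those of \cite[Definition 2.10]{Cav25}.

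\begin{thm}[Existence and regularity]\label{thm:existence}
Assume \ref{H1}--\ref{H6}.
\begin{enumerate}[\rm(i)]
\item There exists an energy solution.
\item If $p\ge d$, or {\rm(M)} holds, or $\V$ is independent of $z$, then there exists a weak solution.
\item Every weak solution satisfies $0\le\sigma\le M$, $\varphi\in L^4(0,T;H^2)$ and $z\in\Z$. If moreover $\uu_0,\vv_0\in W^{2,r}$ with $2<r\le4$, then $\uu\in H^1(0,T;W^{2,r})$.
\end{enumerate}
\end{thm}

\begin{thm}[Uniqueness]\label{thm:unique}
Assume \ref{H1}--\ref{H6} and {\rm(L)}. There is at most one weak solution if $d=2$, or $p=2$, or $\uu_0,\vv_0\in W^{2,r}$ for some $r>3$.
\end{thm}

\begin{thm}[Non-uniqueness]\label{thm:nonunique}
Let $d=3$ and $p>2$. For every $\Omega$ and $T$ there are data satisfying \ref{H1}--\ref{H6}, {\rm(M)}, {\rm(L)} and \eqref{eq:special}, with $\uu_0,\vv_0\in W^{2,3}$, that admit two different weak solutions. For $p>3$ these data satisfy all the hypotheses of \cite{Cav25}.
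\end{thm}

\begin{remark}
Under (M) and (L), the three-dimensional problem with the standard Laplacian thus has exactly one global weak solution, for data of any size. The proof shows that the condition $p\ge d$ in (ii) can be relaxed to $p>d-\kappa$, where $\kappa>0$ is defined in \eqref{eq:kappa}. If $d=3$, $2\le p\le3-\kappa$, (M) fails and $\V$ depends on $z$, we do not know whether a global weak solution always exists.
\end{remark}

\section{Proof of the existence theorem}\label{sec:existence}
We first study \eqref{eq:disp} and \eqref{eq:damage} separately. We then solve a regularised system by the Leray--Schauder theorem and remove the regularisation.

\subsection{The displacement equation}
Define
\[
\A(x,z)G\coloneqq\V(x,z)G+a_0\big((\tr G)I-G^t\big).
\]
Since $2|G^{\rm sym}|^2=|G|^2+G:G^t$, this tensor satisfies \eqref{eq:legendre}. The added term is divergence free when $G$ is a gradient, so \eqref{eq:disp} is equivalent to
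\begin{equation}\label{eq:v}
\partial_t\vv-\diver(\A(x,z)\nabla\vv)=\diver W_{,\varepsilon},\qquad\uu(t)=\uu_0+\int_0^t\vv\ds,\qquad\vv(0)=\vv_0.
\end{equation}

\begin{lemma}\label{lem:u}
Given $\varphi,z\in L^2(Q)$, problem \eqref{eq:v} has a unique solution $\vv\in L^2(0,T;H^1_0)\cap H^1(0,T;H^{-1})$, which depends continuously on $(\varphi,z)$. Moreover:
\begin{enumerate}[\rm(a)]
\item There is $q_*\in(2,3]$, depending only on $a_0,a_1,\Omega,T$, such that $\norm{\nabla\vv}_{L^{q_*}(Q)}\le C(1+\norm\varphi_{L^{q_*}(Q)})$.
\item If $\A(\cdot,z)$ ranges over a compact subset of $C^0(\overline Q)$, then $\norm{\nabla\vv}_{L^2(L^6)}\le C(1+\norm\varphi_{L^2(L^6)})$.
\item Let $r=2$, or let $2<r\le4$ and $\uu_0,\vv_0\in W^{2,r}$. Then $\vv$ is bounded in $L^2(0,T;W^{2,r})\cap H^1(0,T;L^r)$ in terms of $\norm z_\Z$ and $\norm\varphi_{L^4(H^2)}$. This remains true if a force bounded in $L^2(0,T;L^r)$ is added to the equation.
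\end{enumerate}
If $W$ is replaced by $\chi W$ with $\chi\in[0,1]$, the bounds are uniform in $\chi$ and the solution is jointly continuous in $(\chi,\varphi,z)$.
\end{lemma}

\begin{proof}
We first check, following Meyers, that Theorem~\ref{thm:maxreg}(i) holds for measurable $\A$ with $r=s=q_*$. For $\A=a_1I$, the map $G\mapsto\nabla\ww$ has norm at most $1/a_1$ in $L^2(Q)$ and is bounded in $L^3(Q)$. By the Riesz--Thorin theorem, its norm in $L^{q_*}(Q)$ times $a_1-a_0$ is less than $1$ for some $q_*\in(2,3]$. As $|\A-a_1I|\le a_1-a_0$ in operator norm, a Neumann series gives the claim.

Let $\overline\vv$ solve the Dirichlet heat equation with datum $\vv_0$. Then $\overline\vv\in L^2(0,T;H^2)\cap H^1(0,T;L^2)$, so $\nabla\overline\vv\in L^3(Q)\cap L^2(0,T;L^6)$. The function $\ww=\vv-\overline\vv$ has to solve, with zero data,
\begin{gather*}
\partial_t\ww-\diver(\A\nabla\ww)=\diver\Big(G+\CC\int_0^t\varepsilon(\ww)\ds\Big),\\
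G\coloneqq(\A-I)\nabla\overline\vv+\CC\Big(\varepsilon(\uu_0)+\int_0^t\varepsilon(\overline\vv)\ds-\R\varphi\Big).
\end{gather*}
This is a linear Volterra equation for $\nabla\ww$ in $L^2(Q)$, in $L^{q_*}(Q)$ and, in case (b), in $L^2(0,T;L^6)$. Picard iteration gives existence, uniqueness, (a) and (b). If $(\chi_n,\varphi_n,z_n)$ converges, the difference $\vv_n-\vv$ solves an equation of the same form whose datum tends to $0$ in $L^2(Q)$, by dominated convergence. This proves continuity.

For (c), write the equation as $\partial_t\vv-\A:D^2\vv=\bb$. Here $\bb$ is affine in $\vv$ and
\[
|\bb|\le C\big[(1+|\nabla z|)|\nabla\vv|+|D^2\uu|+(1+|\nabla z|+|\nabla\varphi|)(1+|\nabla\uu|+|\varphi|)\big].
\]
If $1/s=1/r-1/4$, the embedding $W^{2,r}\subset W^{1,s}$ is compact. Hence, for every $\eta>0$,
\[
\norm\bb_{L^r}\le\eta\norm\vv_{W^{2,r}}+C_\eta\norm\vv_{L^r}+C(1+\norm\varphi_{H^2})(1+\norm\uu_{W^{2,r}}+\norm\varphi_{H^2}).
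\]
Let $N(t)=\int_0^t(\norm{\partial_t\vv}_{L^r}^2+\norm\vv_{W^{2,r}}^2)\ds$, so that $\norm{\vv(t)}_{L^r}^2+\norm{\uu(t)}_{W^{2,r}}^2\le C(1+N(t))$. Apply Theorem~\ref{thm:maxreg}(ii) to $\vv-\overline\vv$ if $r=2$, and to $\vv-\vv_0$ if $r>2$. For small $\eta$, every solution with $N(T)<\infty$ satisfies
\[
N(t)\le C+C\int_0^t(1+\norm\varphi_{H^2}^2)N\ds,
\]
and Gronwall's lemma bounds $N(T)$. The same estimate holds with an additional force, and with $\bb$ multiplied by a parameter in $[0,1]$. The method of continuity therefore provides a solution with $N(T)<\infty$, which is $\vv$ by uniqueness.
\end{proof}

The next lemma is the usual freezing argument of Campanato.

\begin{lemma}\label{lem:decay}
Let $d=3$, $r\le r_\Omega$ and $Q_r\subset Q$. Let $\vv\in L^2(0,T;H^1_0)$ solve $\partial_t\vv-\diver(\A(x,z)\nabla\vv)=\diver G$ with $G\in L^2(Q)$, and set $\omega(r)\coloneqq\inf_{c\in\RR}\fint_{Q_r}\min\{1,|z-c|\}$. There are $C_*,\gamma>0$, depending only on $\V$ and $\Omega$, such that for $0<\theta\le1/4$
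\[
\int_{Q_{\theta r}}|\nabla\vv|^2\le C_*\big(\theta^5+\omega(r)^\gamma\big)\int_{Q_r}|\nabla\vv|^2+C_*\int_{Q_r}|G|^2.
\]
\end{lemma}

\begin{proof}
Let $\vv_1$ solve the same equation in $Q_r$ with zero data on the parabolic boundary. Then $\int_{Q_r}|\nabla\vv_1|^2\le C\int_{Q_r}|G|^2$, and $\vv_2=\vv-\vv_1$ solves the homogeneous equation. Fix $c\in\RR$ and put $\A_c=\A(\cdot,c)$. Let $\vv_3$ solve
\[
\partial_t\vv_3-\diver(\A_c\nabla\vv_3)=\diver\big((\A-\A_c)\nabla\vv_2\big)\quad\text{in }Q_{r/2},
\]
again with zero data. We have $|\A-\A_c|\le C\min\{1,|z-c|\}$. By H\"older's inequality and Lemma~\ref{lem:local}, with $\gamma=1-2/q_1$,
\[
\int_{Q_{r/2}}|\nabla\vv_3|^2\le C\Big(\fint_{Q_r}\min\{1,|z-c|\}\Big)^\gamma\int_{Q_r}|\nabla\vv_2|^2.
\]
Finally, $\vv_2-\vv_3$ solves the homogeneous equation with the Lipschitz tensor $\A_c$. The second part of Lemma~\ref{lem:local} gives $\int_{Q_{\theta r}}|\nabla(\vv_2-\vv_3)|^2\le C\theta^5\int_{Q_r}|\nabla\vv_2|^2$. We add the three estimates and take the infimum over $c$.
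\end{proof}

\subsection{The damage equation}
In this subsection $F\in L^2(Q)$, and $z$ is the solution of
\begin{equation}\label{eq:z}
\partial_tz+\partial\Phi(z)\ni F,\qquad z(0)=z_0.
\end{equation}

\begin{lemma}\label{lem:cont}
Let $\lambda>\max\{0,d-p\}$. Suppose that $\norm{\partial_tz}_{L^2(Q)}+\sup_t\Phi(z(t))\le K$, and that $\int_{\Omega_r}|F(t)|\le Kr^\lambda$ for a.e.\ $t$, all $x_0\in\overline\Omega$ and all $r\le1$. Then $z$ lies in a compact subset of $C^0(\overline Q)$ that depends on $F$ only through $K$ and $\lambda$.
\end{lemma}

\begin{proof}
For $p>d$ this is the Aubin--Lions lemma. Let $p\le d$, and fix $\ell$ with $\max\{1,d-\lambda\}<\ell<p$. On an interval $J=(t_0,t_0+\eta)\subset(0,T)$ we compare $z$ with the unforced flow. The difference $y(t)=z(t)-\mathscr S(t-t_0)z(t_0)$ is bounded in $W^{1,p}$. For $k\ge0$ set
\[
y_k=(y-k)_+,\qquad E_k=\sup_J\norm{y_k}^2+\int_J\norm{y_k}_{W^{1,p}}^p.
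\]
We test the difference of the two equations with $y_k$. Since $\beta$ is monotone and $p\ge2$, we obtain $E_k\le C\int_J\into|F|y_k$. In particular, $E_0\le C\eta$ by \eqref{eq:adams}.

Let $\overline p=p(d+2)/d$ and $n=\ell+\overline p(1-\ell/p)$. The Gagliardo--Nirenberg inequality gives $\int_J\into y_k^{\overline p}\le CE_k^{1+p/d}$. For $l>k$ we have $y_l\le(l-k)^{1-n}y_k^n$. Applying \eqref{eq:adams} to $y_k^{n/\ell}$, and then H\"older's inequality, we find
\[
E_l\le\frac C{(l-k)^{n-1}}\int_J\into y_k^{n-\ell}(y_k+|\nabla y_k|)^\ell\le\frac C{(l-k)^{n-1}}E_k^{1+(p-\ell)/d}.
\]
De Giorgi's iteration, for $y$ and for $-y$, now yields $|y|\le C\eta^{\gamma_1}$ with $\gamma_1=(p-\ell)/(d(n-1))$.

If $t\ge\eta$, it follows that $z(t)$ is within uniform distance $C\eta^{\gamma_1}$ of $\mathscr S(\eta)z(t-\eta)$. For fixed $\eta$, these functions lie in a compact subset of $C^0(\overline\Omega)$ by \eqref{eq:CM} and \eqref{eq:smoothing}. For $t<\eta$, choose $c$ in the interior of $\D(\hb)$ and put $z_0^\eta=(1-\eta)z_0+\eta c$. Its range is a compact subset of that interior, so $z_0^\eta\in\D(\partial\Phi)$. Thus the functions $\mathscr S(t)z_0^\eta$ also lie in a compact set, and $\norm{z(t)-\mathscr S(t)z_0^\eta}_{L^\infty}\le C(\eta^{\gamma_1}+\eta)$.

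Since $\eta$ is arbitrarily small, all $z(t)$ belong to a fixed compact subset of $C^0(\overline\Omega)$. On this set the $L^2$ distance and the uniform distance are uniformly equivalent. As $\norm{z(t)-z(s)}\le K|t-s|^{1/2}$, Ascoli's theorem concludes the proof.
\end{proof}

\begin{lemma}\label{lem:grad}
If $F\in L^4(0,T;L^3)$, then $z$ is bounded in $\Z$ in terms of $\norm F_{L^4(L^3)}$, $\Phi(z_0)$ and $\norm{z_0}_{W^{1,4}}$.
\end{lemma}

\begin{proof}
We already have a bound in $H^1(0,T;L^2)\cap L^\infty(0,T;W^{1,p})$, so let $p<4$. By Yosida approximation we may assume that $\beta$ is Lipschitz, provided that the estimate does not involve its Lipschitz constant. For $n\ge1$ let $\vartheta_n(s)=(ns/(n+s))^{4-p}$ and $\phi_n(s)=\int_0^s\vartheta_n(s')s'^{\,p-1}\,\mathrm ds'$. Then $\phi_n(s)\uparrow s^4/4$ as $n\to\infty$. Define
\[
\vartheta=\vartheta_n(|\nabla z|),\qquad X=|\nabla z|^{p-2}\nabla z,\qquad Y=\vartheta X,\qquad Z=\vartheta^{1/2}X.
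\]
By \eqref{eq:CM}, $X\in L^2(0,T;H^1)$, and its normal trace is zero. The same holds for $Y$ and $Z$, which are $C^1$ functions of $X$ with bounded derivative. Moreover, $|\nabla Y|\le C\vartheta|\nabla X|$ and $|\nabla Z|^2\le C\vartheta|\nabla X|^2$.

We claim that
\begin{equation}\label{eq:trace}
\tr(\nabla X\,\nabla Y)\ge c\,\vartheta|\nabla X|^2\quad\text{a.e.}
\end{equation}
Both sides vanish a.e.\ on $\{X=0\}$. At almost every other point $x$, the Sobolev field $X$ is differentiable in the $L^1$ sense \cite[Section 6.1]{EG92}. So is $\nabla z$, because it is a function of $X$ that is smooth away from $0$ and grows at most linearly. Thus $r^{-1}(\nabla z(x+ry)-\nabla z(x))\to Hy$ in $L^1(B_1)$ as $r\to0$, for some matrix $H$. A limit of gradients is curl free, so $H$ is symmetric. With $e=\nabla z/|\nabla z|$, the chain rule gives
\[
\nabla X=|\nabla z|^{p-2}P_1H,\qquad\nabla Y=\vartheta|\nabla z|^{p-2}P_2H,\qquad P_i=I+c_i\,e\otimes e,\quad0\le c_i\le2.
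\]
Since $\tr(P_1HP_2H)=|P_1^{1/2}HP_2^{1/2}|^2\ge|H|^2$, the claim follows.

Now test \eqref{eq:z} with $-\diver Y\in L^2(Q)$, which is a subgradient of the convex functional $\into\phi_n(|\nabla z|)$. The contribution of $\beta$ is non-negative. With $D=\into\vartheta|\nabla X|^2$, \eqref{eq:grisvard} and \eqref{eq:trace} give
\[
\ddt\into\phi_n(|\nabla z|)+cD\le C\int_\Gamma|Z|^2+C\norm F_{L^3}\norm\vartheta_{L^3}^{1/2}D^{1/2}.
\]
As $p\ge2$, we have $|Z|\le|\nabla z|^{(p+2)/2}\le1+|\nabla z|^p$ and $\vartheta\le1+|Z|$. Hence $\norm Z_{L^1}\le C$ and $\norm\vartheta_{L^3}\le C(1+D^{1/2})$. By compactness of the trace, $\int_\Gamma|Z|^2\le\eta D+C_\eta$ for every $\eta>0$. Young's inequality then yields
\[
\ddt\into\phi_n(|\nabla z|)\le C(1+\norm F_{L^3}^4).
\]
We integrate in time and let $n\to\infty$, recalling that $z_0\in W^{1,6}$ by \eqref{eq:CM}.
\end{proof}

\subsection{The regularised system}
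We speak of the \emph{regular case} when one of the conditions in Theorem~\ref{thm:existence}(ii) holds. For $\tau\in(0,1)$, let $J_\tau=I$ in the regular case, and let $J_\tau=(I-\tau\Delta)^{-1}$, with Neumann conditions, otherwise. For $\chi\in[0,1]$ we consider \eqref{eq:nutrient}, \eqref{eq:bc} and \eqref{eq:ic} together with
\begin{subequations}\label{eq:reg}
\begin{align}
&\partial_t\varphi+\tau\mu-\Delta\mu=\chi U,\label{eq:reg1}\\
&\mu=\tau\partial_t\varphi-\Delta\varphi+\Psi'(\varphi)+\chi W_{,\varphi},\label{eq:reg2}\\
&\partial_t\vv-\diver\big(\A(x,J_\tau z)\nabla\vv\big)=\chi\diver W_{,\varepsilon},\label{eq:reg3}\\
&\partial_tz-\Delta_pz+\xi+\pi(z)+\chi W_{,z}=0,\qquad\xi\in\beta(z).\label{eq:reg4}
\end{align}
\end{subequations}
The terms with $\tau$ in the first two equations are similar to those used in \cite{Cav25}. Lemma~\ref{lem:u} applies to \eqref{eq:reg3} with the same proof.

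Let $\mathcal X=L^8(0,T;L^6)\times C^{0,\gamma_0}(\overline Q)$. Given $(\overline\varphi,\overline z)\in\mathcal X$, we solve the linear equations \eqref{eq:nutrient} and \eqref{eq:reg3} with $(\overline\varphi,\overline z)$ in place of $(\varphi,z)$. Testing with $\sigma_-$ and $(\sigma-M)_+$ shows that $0\le\sigma\le M$. We evaluate $U$, $W_{,\varphi}$ and $W_{,z}$ at $(\overline\varphi,\sigma,\varepsilon(\uu),\overline z)$, and solve the remaining equations with these terms as data. We call the result $\mathcal T(\chi,\overline\varphi,\overline z)\coloneqq(\varphi,z)$.

\begin{prop}\label{prop:map}
The map $\mathcal T:[0,1]\times\mathcal X\to\mathcal X$ is well defined, continuous and compact, and $\mathcal T(0,\cdot)$ is constant.
\end{prop}

\begin{proof}
Let $(\overline\varphi,\overline z)$ range over a bounded set. By Lemma~\ref{lem:u}(b), $\nabla\uu$ is bounded in $H^1(0,T;L^6)$. Hence $W_{,\varphi}$ and $W_{,z}$ are bounded in $L^4(0,T;L^3)$, while $|U|\le C(1+|f|)$. Equation \eqref{eq:reg4} has a unique solution, which is bounded in $\Z$ by Lemma~\ref{lem:grad}. Eliminating $\mu$ from \eqref{eq:reg1}--\eqref{eq:reg2} gives
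\[
\big(\tau+(\tau-\Delta)^{-1}\big)\partial_t\varphi-\Delta\varphi+\Psi_1'(\varphi)+\Psi_2'(\varphi)=\chi(\tau-\Delta)^{-1}U-\chi W_{,\varphi}.
\]
The operator acting on $\partial_t\varphi$ defines an equivalent scalar product on $L^2$, for which this is a Lipschitz perturbation of a convex gradient flow. It has a unique solution, bounded in $H^1(0,T;L^2)\cap L^\infty(0,T;H^1)$. By \eqref{eq:split} for $-\Delta+\Psi_1'$, it is also bounded in $L^2(0,T;H^2)$. The intersection of these spaces embeds compactly in $L^8(0,T;H^1)$, so $\mathcal T$ is compact.

If the arguments of $\mathcal T$ converge, then $\sigma$ and $\nabla\uu$ converge in $L^2(Q)$. By the bounds above, so do $U$, $W_{,\varphi}$ and $W_{,z}$. Therefore $\varphi$ and $z$ converge in $C^0([0,T];L^2)$, and in $\mathcal X$ by compactness. The last assertion is clear.
\end{proof}

\subsection{A priori estimates for the regularised system}
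\begin{prop}\label{prop:apriori}
The fixed points of $\mathcal T(\chi,\cdot)$ satisfy, uniformly in $\chi$ and $\tau$,
\begin{gather}
\norm\varphi_{L^\infty(H^1)\cap H^1((H^1)')}+\tau^{1/2}\norm{\partial_t\varphi}_{L^2(L^2)}+\norm\mu_{L^2(H^1)}+\norm\sigma_{L^2(H^1)\cap H^1((H^1)')}\le C,\label{eq:est1}\\
\norm z_{H^1(L^2)}+\sup_t\Phi(z(t))+\norm{\nabla\vv}_{L^{q_*}(Q)}\le C.\label{eq:est2}
\end{gather}
They also satisfy
\begin{equation}\label{eq:est3}
\norm{\nabla\uu}_{L^\infty(L^6)}+\norm z_\Z\le C',
\end{equation}
where $C'$ is independent of $\chi$ and, in the regular case, of $\tau$.
\end{prop}

\begin{proof}
\textbf{\textit{Energy estimate.}} This step follows \cite{Cav25}. Let
\[
\mathscr E=1+\Phi(z)+\into\Big(\frac12|\nabla\varphi|^2+\Psi(\varphi)+C_2+\chi W+\frac12|\vv|^2+\frac12|\nabla\uu|^2+\frac12z^2\Big).
\]
We test the equations \eqref{eq:reg} with $\mu$, $\partial_t\varphi$, $\vv$ and $\partial_tz$. The regularity found in Proposition~\ref{prop:map} justifies the chain rule, and we obtain
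\begin{multline*}
\mathscr E'+\norm{\nabla\mu}^2+\tau\norm{\partial_t\varphi}^2+a_0\norm{\nabla\vv}^2+\norm{\partial_tz}^2\\
\le\into\big(\chi U\mu+\nabla\uu:\nabla\vv+(z-\pi(z))\partial_tz\big).
\end{multline*}
Since $\norm U\le C$, the first term on the right is at most $C(\norm{\nabla\mu}+|\langle\mu\rangle|)$. By \eqref{eq:reg2}, \ref{H2} and \eqref{eq:growth}, $|\langle\mu\rangle|\le C(\mathscr E+\tau\norm{\partial_t\varphi})$. The inequalities of Young and Gronwall now bound $\mathscr E$ and the dissipation. The remaining terms in \eqref{eq:est1}--\eqref{eq:est2} are bounded by comparison in \eqref{eq:reg1}, by the linear theory for \eqref{eq:nutrient}, and by Lemma~\ref{lem:u}(a). We set
\begin{equation}\label{eq:kappa}
\kappa\coloneqq d(1-2/q_*)\in(0,1],\qquad\text{so that}\qquad\int_{\Omega_r}|G|^2\le Cr^\kappa\norm G_{L^{q_*}}^2.
\end{equation}

\medskip\noindent\textbf{\textit{Morrey estimate for the strain.}} In this step we assume (M) and $2\le p<d=3$, so that $J_\tau=I$. Let
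\[
\lambda=1+\frac\kappa2,\qquad[G]^2=\sup_{x_0\in\overline\Omega,\ r\le1}r^{-\lambda}\int_{\Omega_r}|G|^2,\qquad N(t)=1+\sup_{s\le t}\,[\nabla\uu(s)].
\]
Since $\lambda\le3/2$, we have $[G]\le C\norm G_{L^4}$. Thus $N$ is finite, and $[W_{,\varepsilon}(s)]\le CN(t)$ for $s\le t$. We prove in four steps that
\begin{equation}\label{eq:morrey}
N(T)\le C.
\end{equation}

\textit{Step 1: truncations of $z$ are bounded subsolutions.} Let $\delta>0$. If the set $\{\pm(z-z_*)>\delta\}$ has positive measure, then $z_*\pm\delta$ is an interior point of $\D(\hb)$. On this set we therefore have $\pm\xi\ge-C_\delta$, and $\pm W_{,z}\ge0$ by (M).

Put $k(t)=(1+\norm{z_0-z_*}_{L^\infty})e^{Lt}$ and $\zeta=(\pm(z-z_*)-k)_+$. Testing \eqref{eq:reg4} with $\pm\zeta$ gives $\frac12\ddt\norm\zeta^2\le\into(Ck+C\zeta-Lk)\zeta$. For $L\ge C$ this implies $\zeta=0$. Hence $|z|\le C$.

Next let $\zeta_\pm=(\pm(z-z_*)-\delta)_+$, so that
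\begin{equation}\label{eq:decomp}
|z-z_*-\zeta_++\zeta_-|\le\delta.
\end{equation}
We test \eqref{eq:reg4} with $\pm\rho\min\{1,n\zeta_\pm\}$, where $\rho\ge0$ is smooth, and let $n\to\infty$. This shows that, for a.e.\ $t$, both $\zeta_\pm(t)$ satisfy the hypothesis of Lemma~\ref{lem:harnack} with $G=|\partial_tz(t)|+C_\delta$.

\textit{Step 2: there are few bad scales.} Let $b=1+\norm{\partial_tz}^2+\norm{\nabla\vv}_{L^{q_*}}^2$, and extend $b$ and $\nabla\vv$ by zero to negative times. Define
\[
m(t)=\frac1t+\sup_{\eta>0}\frac1\eta\int_{t-\eta}^tb\ds.
\]
Then $m\ge b\ge1$ a.e.\ in $(0,T)$. By \eqref{eq:est2} and the Hardy--Littlewood theorem, $m$ is bounded in weak $L^1(0,T)$. Consequently,
\begin{equation}\label{eq:maximal}
\int_0^Tm^{1-\kappa/4}\ds\le C.
\end{equation}
With the constants of Lemma~\ref{lem:decay}, fix first $\theta\le1/4$ and then $\delta$ so that
\begin{equation}\label{eq:theta}
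C_*\theta^{-2-\lambda}\big(\theta^5+(2\delta)^\gamma\big)\le\frac12.
\end{equation}
Fix $x_0\in\overline\Omega$ and a time $t$ at which Step 1 applies and $b(t)\le m(t)<\infty$. Write $m=m(t)$ and $r_j=\theta^jr_\Omega/m$. Since $r_0^2\le1/m\le t$, we have $Q_{r_j}\subset Q$ for all $j\ge0$.

For $t-r_j^2<s<t$, the Cauchy--Schwarz inequality gives $\norm{z(s)-z(t)}\le r_j^2m^{1/2}$. Hence
\[
\fint_{Q_{r_j}}|z-z(t)|\le C(r_jm)^{1/2}\le C\theta^{j/2}.
\]
Since $p\ge2$, the function $G$ of Step 1 likewise satisfies $r_j^{p-3/2}\norm G\le C(r_jm)^{1/2}\le C\theta^{j/2}$. Let $\mathsf M_\pm$ be the suprema associated with $\zeta_\pm(t)$ in Lemma~\ref{lem:harnack}. That lemma and \eqref{eq:decomp} yield
\[
\omega(r_j)\le\delta+C\theta^{j/(2p-2)}+C\sum_\pm\big(\mathsf M_\pm(4r_j)-\mathsf M_\pm(r_j)\big).
\]
The functions $\mathsf M_\pm$ are non-decreasing and uniformly bounded, and $4r_{j+1}\le r_j$. Summing over $j$ gives $\sum_j(\omega(r_j)-\delta)_+\le C$. Call an index $j$ \emph{bad} if $\omega(r_j)>2\delta$. The number of bad indices is then at most a constant $n_0$, independent of $x_0$, $t$, $\chi$ and $\tau$.

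\textit{Step 3: iteration.} Let $I(r,t)=r^{-2-\lambda}\int_{Q_r}|\nabla\vv|^2$. For $r\ge r_0$, \eqref{eq:kappa} gives
\[
I(r,t)\le Cr^{\kappa-\lambda}m\le Cm^{2-\kappa/2}.
\]
If $j$ is not bad, Lemma~\ref{lem:decay} and \eqref{eq:theta} give $I(r_{j+1},t)\le\frac12I(r_j,t)+C_0N(t)^2$ for a fixed constant $C_0$. If $j$ is bad, we use the trivial bound $I(r_{j+1},t)\le\theta^{-4}I(r_j,t)$. The sequence $\max\{I(r_j,t),2C_0N(t)^2\}$ therefore increases at most $n_0$ times, each time by a factor at most $\theta^{-4}$. It follows that
\begin{equation}\label{eq:I}
I(r,t)^{1/2}\le C\big(m(t)^{1-\kappa/4}+N(t)\big)\qquad\text{for all }r\in(0,1].
\end{equation}

\textit{Step 4: integration in time.} Let $t\le T$ and $r\le1$. By Fubini's theorem, the Cauchy--Schwarz inequality and \eqref{eq:est2},
\begin{align*}
\int_0^t\norm{\nabla\vv}_{L^2(\Omega_r)}\ds&\le\int_0^t\Big(\frac1{r^2}\int_{t'-r^2}^{t'}\norm{\nabla\vv}_{L^2(\Omega_r)}\ds\Big)\mathrm dt'+\int_{t-r^2}^t\norm{\nabla\vv}\ds\\
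&\le r^{\lambda/2}\int_0^tI(r,t')^{1/2}\,\mathrm dt'+Cr.
\end{align*}
We divide by $r^{\lambda/2}$ and use \eqref{eq:I} and \eqref{eq:maximal}. Since $\nabla\uu(t)=\nabla\uu_0+\int_0^t\nabla\vv\ds$, we obtain $N(t)\le C+C\int_0^tN\ds$. This proves \eqref{eq:morrey}.

\medskip\noindent\textbf{\textit{Higher order estimates.}} We claim that $\A(\cdot,J_\tau z)$ lies in a compact subset of $C^0(\overline Q)$, which in the regular case is independent of $\tau$. Outside the regular case, $J_\tau z$ is bounded in $H^1(0,T;H^2)$ for fixed $\tau$, and the claim follows. If $\V$ does not depend on $z$, there is nothing to prove. In the other cases we apply Lemma~\ref{lem:cont} to $F=-\pi(z)-\chi W_{,z}$. In view of \eqref{eq:growth}, its hypothesis holds with exponent $\kappa>d-p$ by \eqref{eq:est1}--\eqref{eq:est2} if $p\ge d$. If $p<d$ and (M) holds, it holds with exponent $1+\kappa/2>3-p$ by \eqref{eq:morrey}.

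Lemma~\ref{lem:u}(b) now bounds $\nabla\uu$ in $L^\infty(0,T;L^6)$. Hence $F$ is bounded in $L^\infty(0,T;L^3)$, and Lemma~\ref{lem:grad} completes the proof of \eqref{eq:est3}.
\end{proof}

For fixed $\tau$, the fixed points are thus bounded in $\mathcal X$. By the Leray--Schauder theorem, \eqref{eq:reg} has a solution for $\chi=1$. We denote it by $(\varphi_\tau,\mu_\tau,\sigma_\tau,\uu_\tau,z_\tau)$, with selection $\xi_\tau$.

\subsection{Compactness and passage to the limit}\label{sec:limit}
By \eqref{eq:est1}--\eqref{eq:est2} and the Aubin--Lions lemma, there is a sequence $\tau\to0$ along which $(\varphi_\tau,\sigma_\tau,z_\tau)\to(\varphi,\sigma,z)$ in $L^2(Q)$, a.e., and weakly-$*$ in the spaces of Definition~\ref{def:sol}. Moreover, $\mu_\tau\rightharpoonup\mu$ in $L^2(0,T;H^1)$, while $\tau\mu_\tau$ and $\tau\partial_t\varphi_\tau$ tend to zero in $L^2(Q)$. Since $J_\tau z_\tau\to z$ in $L^2(Q)$, Lemma~\ref{lem:u} shows that $\uu_\tau$ converges strongly in $H^1(0,T;H^1_0)$ to the solution $\uu$ of \eqref{eq:v}. Consequently, $W_{,\varphi}$ and $W_{,z}$ converge in $L^1(Q)$, and $U$ and $S$ converge in $L^2(Q)$.

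\medskip\noindent\textbf{\textit{The monotone terms.}} Let $r=q_*/2>1$. The terms $W_{,\varphi}$ and $W_{,z}$ are bounded in $L^r(Q)$. By \eqref{eq:split}, so are $\Psi_1'(\varphi_\tau)$, $\xi_\tau$ and $\Delta_pz_\tau$. Hence $\Psi'(\varphi_\tau)\to\Psi'(\varphi)$ in $L^1(Q)$ and, along a subsequence, $\xi_\tau\rightharpoonup\xi$ in $L^r(Q)$. For $s'\in\beta(s)$, the inequality $(\xi_\tau-s')(z_\tau-s)\ge0$ passes to the limit on every set where $z$ is bounded and $z_\tau\to z$ uniformly. Egorov's theorem and the maximality of $\beta$ give $\xi\in\beta(z)$ a.e.

Let $T_1$ denote truncation at $\pm1$. Testing $\Delta_pz_\tau-\Delta_pz_{\tau'}$ with $T_1(z_\tau-z_{\tau'})$ gives
\[
\int_{\{|z_\tau-z_{\tau'}|<1\}}|\nabla(z_\tau-z_{\tau'})|^p\le C\norm{T_1(z_\tau-z_{\tau'})}_{L^{r'}(Q)}\to0.
\]
Thus $\nabla z_\tau\to\nabla z$ in measure, and $|\nabla z_\tau|^{p-2}\nabla z_\tau\to|\nabla z|^{p-2}\nabla z$ in $L^1(Q)$. We can now pass to the limit in all equations and initial conditions. This proves Theorem~\ref{thm:existence}(i).

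\medskip\noindent\textbf{\textit{Regularity.}} In the regular case, \eqref{eq:est3} allows us to take $r=2$ above. The limit then satisfies
\begin{equation}\label{eq:interm}
\nabla\uu\in L^\infty(0,T;L^6),\qquad\varphi\in L^2(0,T;H^2),\qquad\Delta_pz,\ \xi,\ \Psi_1'(\varphi)\in L^2(Q).
\end{equation}
Every weak solution also satisfies \eqref{eq:interm}. So consider any energy solution with this property. As before, $0\le\sigma\le M$. By \eqref{eq:growth}, $W_{,\varphi}$ and $W_{,z}$ belong to $L^\infty(0,T;L^3)$, and Lemma~\ref{lem:grad} gives $z\in\Z$. As in \cite[Remark 2.14]{Cav25}, we test \eqref{eq:ch2} with $-\Delta\varphi$ and use $-\into\Psi_1'(\varphi)\Delta\varphi\ge0$ to get
\[
\norm{\Delta\varphi}^2\le2\norm{\nabla\mu}\norm{\nabla\varphi}+\norm{\Psi_2'(\varphi)+W_{,\varphi}}^2\le C(1+\norm{\nabla\mu}).
\]
Hence $\varphi\in L^4(0,T;H^2)$, and Lemma~\ref{lem:u}(c) applies. With $r=2$ it shows that the solution is a weak solution, and with $r>2$ it gives the last assertion of (iii). This completes the proof of Theorem~\ref{thm:existence}.\qed

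\section{Proof of the uniqueness theorem}\label{sec:unique}
Consider two weak solutions with the same data, labelled $1$ and $2$. In this section $\varphi,\mu,\sigma,\uu,\vv,z$ denote their differences, and $\delta$ denotes the difference of a nonlinear term. Constants may depend on the two solutions. Set
\[
K=1+\sum_{i=1}^2(|\nabla\uu_i|+|\varphi_i|),\qquad H=K+|\nabla\vv_2|,\qquad E=|\nabla\uu|+K(|\varphi|+|z|).
\]
Then $K\in L^\infty(0,T;H^1)$ and $H\in L^2(0,T;H^1)$. From \ref{H3}, (L) and $0\le\sigma_i\le M$ we have
\begin{equation}\label{eq:diffs}
|\delta W_{,\varepsilon}|\le CE,\qquad|\delta W_{,\varphi}|+|\delta W_{,z}|\le CKE,\qquad\norm{\delta U}_{L^1}+\norm{\delta S}\le C(\norm\sigma+\norm E).
\end{equation}

\medskip\noindent\textbf{\textit{Reduction to the damage variable.}} Let $\mathcal N$ be the inverse Neumann Laplacian on functions of mean zero. The formula $\norm\varphi_*^2=\norm{\nabla\mathcal N(\varphi-\langle\varphi\rangle)}^2+\langle\varphi\rangle^2$ defines an equivalent norm on $(H^1)'$. We test the difference of \eqref{eq:ch1} with $\mathcal N(\varphi-\langle\varphi\rangle)+\langle\varphi\rangle/|\Omega|$, whose $L^\infty$ norm is at most $C\norm\varphi$. This gives
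\[
\frac12\ddt\norm\varphi_*^2+\norm{\nabla\varphi}^2+\into(\delta\Psi'+\delta W_{,\varphi})(\varphi-\langle\varphi\rangle)\le C\norm{\delta U}_{L^1}\norm\varphi.
\]
Write $\delta\Psi_1'=\psi\varphi$, where $0\le\psi\le C(1+|\Psi(\varphi_1)|+|\Psi(\varphi_2)|)$. Since $|\Psi(s)|\le C(1+s^2+s\Psi_1'(s))$, we have $\psi\in L^1(Q)$. Moreover, $\psi\varphi(\varphi-\langle\varphi\rangle)\ge-\psi\langle\varphi\rangle^2/4$. The terms with $\delta\Psi_2'$ and $\delta W_{,\varphi}$ are bounded by $C\norm E^2$.

We also test the differences of \eqref{eq:nutrient} and \eqref{eq:v} with $\sigma$ and $\vv$. The right-hand side of the second of these is at most $C(\norm E+\norm{z\nabla\vv_2})\norm{\nabla\vv}$. For $y=\norm\varphi_*^2+\norm\sigma^2+\norm\vv^2+\norm{\nabla\uu}^2$ we obtain
\[
y'+\norm{\nabla\varphi}^2\le C(1+\norm\psi_{L^1})y+C\norm E^2+C\norm{Hz}^2.
\]
Since $\norm{K\varphi}\le C\norm\varphi_{L^3}$, Ehrling's lemma gives $\norm E^2\le\eta\norm{\nabla\varphi}^2+C_\eta y+C\norm{Hz}^2$ for every $\eta>0$. By Gronwall's lemma,
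\begin{equation}\label{eq:reduction}
y(t)+\int_0^t\norm E^2\ds\le C\int_0^t\norm{Hz}^2\ds.
\end{equation}
It therefore suffices to prove that $z=0$. Testing the difference of \eqref{eq:damage} with $z$, and using monotonicity, \eqref{eq:diffs} and \eqref{eq:reduction}, we get
\begin{equation}\label{eq:zL2}
\norm{z(t)}^2\le C\int_0^t\norm E^2\ds\le C\int_0^t\norm{Hz}^2\ds\eqqcolon Y(t).
\end{equation}

\medskip\noindent\textbf{\textit{The case $\uu_0,\vv_0\in W^{2,r}$ with $r>3$.}} We may take $r\le4$. By Theorem~\ref{thm:existence}(iii), $H\in L^2(0,T;L^\infty)$. Gronwall's lemma applied to \eqref{eq:zL2} gives $z=0$.

\medskip\noindent\textbf{\textit{The case $d=2$.}} We use Yudovich's argument \cite{Yud63}. For $q\ge2$ we have $\norm H_{L^{2q}}^2\le Cq\norm H_{H^1}^2$, and $z$ is bounded by Theorem~\ref{thm:existence}(iii). H\"older's inequality gives $Y'\le Cq\norm H_{H^1}^2Y^{1-1/q}$, with $C$ independent of $q$. If $Y(t_0)=0$, then
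\[
Y(t)\le\Big(C\int_{t_0}^t\norm H_{H^1}^2\ds\Big)^q.
\]
Letting $q\to\infty$, we see that $Y$ vanishes as long as the bracket is less than $1$. Finitely many such steps cover $[0,T]$.

\medskip\noindent\textbf{\textit{The case $p=2$, $d=3$.}} We test the difference of \eqref{eq:damage} with $|z|z$. Since $\norm{KE}_{L^{3/2}}\le C\norm E$,
\[
\frac13\ddt\norm z_{L^3}^3+2\into|z||\nabla z|^2\le C\norm E\norm z_{L^6}^2\le C\norm E\norm z_{L^3}^{1/2}\norm z_{L^9}^{3/2}.
\]
Sobolev's inequality for $|z|^{3/2}$ gives $\norm z_{L^9}^3\le C\into|z||\nabla z|^2+C\norm z_{L^3}^3$. By Young's inequality, $\ddt\norm z_{L^3}^3\le C\norm z_{L^3}(\norm E^2+\norm z_{L^3}^2)$. Together with \eqref{eq:reduction} and $H\ge1$, this yields
\[
\norm{z(t)}_{L^3}^2\le C\int_0^t\big(\norm E^2+\norm z_{L^3}^2\big)\ds\le C\int_0^t\norm H_{L^6}^2\norm z_{L^3}^2\ds.
\]
Again $z=0$ by Gronwall's lemma.\qed

\section{Proof of the non-uniqueness theorem}\label{sec:nonunique}
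\textbf{\textit{The data.}} We may assume that $0\in\Omega$. Let $\R$, $f$, $g$, $\Lambda_c$, $\pi$, $\sigma_c$, $\sigma_\Gamma$ and $\sigma_0$ vanish. Take $\Psi(s)=\frac14(1-s^2)^2$, $\varphi_0=1$, $\hb=I_{[0,1]}$ and $z_0=1$. In \eqref{eq:special}, let $\CC_0$ be the identity on symmetric matrices and $a=h$. Here $h\ge1/2$ is smooth, is constant outside a bounded interval, and satisfies
\[
h(z)=2-(1-z)^2\qquad\text{on }[0,1].
\]
Finally, let $\uu_0=-\vv_0$ have compact support in $\Omega$, be smooth away from $0$, and equal
\[
x\,\big|\log|x|\big|^{5/8}
\]
near $0$. There $|D^2\uu_0|^3\le C|x|^{-3}|\log|x||^{-9/8}$, so $\uu_0,\vv_0\in W^{2,3}$. All the hypotheses listed in Theorem~\ref{thm:nonunique} hold, with $z_*=0$ in (M).

The first three equations are solved by $\varphi=1$ and $\mu=\sigma=0$. Since $W_{,z}=(1-z)|\varepsilon(\uu)|^2$, one weak solution is given by $z\equiv1$, with $\uu$ provided by Lemma~\ref{lem:u}(c).

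To find another, we solve \eqref{eq:reg} with $\chi=1$ and $z_\tau(0)=1-\tau$. These initial values are constants in $[0,1]$, on which $\Phi$ and $\partial^0\Phi$ vanish. The estimates of Proposition~\ref{prop:apriori} therefore remain uniform in $\tau$. By Section~\ref{sec:limit}, a subsequence converges to a weak solution with $z(0)=1$. We show that $z\not\equiv1$.

\medskip\noindent\textbf{\textit{The strain remains singular.}} Because $a=h$ and $\vv_0=-\uu_0$, the function $\ww_\tau=\vv_\tau+\uu_\tau$ solves
\[
\partial_t\ww_\tau-\diver(\A(z_\tau)\nabla\ww_\tau)=\vv_\tau,\qquad\ww_\tau(0)=\mathbf0.
\]
The right-hand side is bounded in $L^2(0,T;L^4)$, and $z_\tau$ is bounded in $\Z$. Lemma~\ref{lem:u}(c), without the elastic term, bounds $\ww_\tau$ in $L^2(0,T;W^{2,4})$ and hence in $L^2(0,T;W^{1,\infty})$. From $\uu_\tau(t)=e^{-t}\uu_0+\int_0^te^{s-t}\ww_\tau\ds$ we deduce that $|\nabla\uu_\tau-e^{-t}\nabla\uu_0|\le C$. Since $\diver\uu_0\sim3|\log|x||^{5/8}$ as $x\to0$, there are $c,\varrho>0$, independent of $\tau$, such that $B_\varrho(0)\subset\Omega$ and
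\begin{equation}\label{eq:lower}
|\varepsilon(\uu_\tau)|^2\ge c\,\big|\log|x|\big|^{5/4}\qquad\text{in }B_\varrho(0)\times(0,T).
\end{equation}

\medskip\noindent\textbf{\textit{A subsolution starting from zero.}} The Barenblatt profile
\[
\mathsf b(x)=\big(1-|x|^{p/(p-1)}\big)_+^{(p-1)/(p-2)}
\]
is of class $C^1$ and satisfies $|\nabla\mathsf b|^{p-2}\nabla\mathsf b=-c_p\,x\,\mathsf b$, where $c_p=(p/(p-2))^{p-1}$. Define
\[
R(t)=\exp(-t^{-5}),\qquad A(t)=\big(5t^{-6}R(t)^p/c_p\big)^{1/(p-2)},\qquad\underline y(x,t)=A(t)\,\mathsf b\big(x/R(t)\big).
\]
Then $A(t)\to0$ as $t\to0$, and $c_pA^{p-2}R^{-p}=R'/R=5t^{-6}$. The terms containing $x\cdot\nabla\mathsf b$ cancel, and we find
\[
\partial_t\underline y-\Delta_p\underline y=\Big(\frac{A'}A+3\frac{R'}R\Big)\underline y\le k(t)\,\underline y,\qquad k(t)\coloneqq5\Big(3+\frac p{p-2}\Big)t^{-6}.
\]
On the support of $\underline y(t)$ we have $|\log|x||^{5/4}\ge t^{-25/4}$, and $25/4>6$. By \eqref{eq:lower}, there is $t_1\in(0,T]$, independent of $\tau$, such that for $t\le t_1$ we have $R(t)<\varrho$, $A(t)\le1$, and $|\varepsilon(\uu_\tau)|^2\ge k(t)$ on this support.

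\medskip\noindent\textbf{\textit{Comparison.}} The function $y_\tau=1-z_\tau$ takes values in $[0,1]$ and solves
\[
\partial_ty_\tau-\Delta_py_\tau=|\varepsilon(\uu_\tau)|^2y_\tau+\xi_\tau,\qquad y_\tau(0)=\tau,
\]
with $\xi_\tau\ge0$ on $\{y_\tau<1\}$. Testing with $(\tau-y_\tau)_+$ gives $y_\tau\ge\tau$. Hence $\zeta=(\underline y-y_\tau)_+$ vanishes for all sufficiently small $t$. Where $\zeta>0$ and $t\le t_1$, we have $y_\tau<1$ and $\underline y>0$, so $\partial_ty_\tau-\Delta_py_\tau\ge k(t)y_\tau$. Testing with $\zeta$ yields
\[
\frac12\ddt\norm\zeta^2\le k(t)\norm\zeta^2.
\]
As $k$ is bounded away from $t=0$, it follows that $\zeta=0$ on $(0,t_1)$. Letting $\tau\to0$, we obtain $1-z\ge\underline y$ in $\Omega\times(0,t_1)$. The two weak solutions are therefore different.\qed

\end{document}
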